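# Dehornoy's divisibility conjecture by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the adjacency matrix of normal sequences of simple braids on $n$ strands. Hivert, Novelli and Thibon proved Dehornoy's conjecture that the characteristic polynomial of $M_n$ divides that of $M_{n+1}$, using a derivation of the Hopf algebra of free quasi-symmetric functions. We give a short elementary proof. Its key step is to count 0–1 matrices with a marked cell, according to whether that cell holds a 0 or a 1.

## 1. Introduction

For $\sigma\in\mathfrak S_n$, let $\operatorname{Des}\sigma$ and $\operatorname{Asc}\sigma$ be the sets of $i\in\{1,\dots,n-1\}$ with $\sigma(i)>\sigma(i+1)$ and $\sigma(i)<\sigma(i+1)$, respectively. Write $[E]$ for $1$ if the statement $E$ holds and $0$ otherwise. Define the $n!\times n!$ matrix $M_n$ and its characteristic polynomial by
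$$M_n(\sigma,\tau)=[\operatorname{Des}\tau^{-1}\subseteq\operatorname{Des}\sigma],\qquad P_n(x)=\det(xI-M_n).$$

**Theorem.** *For every $n\ge1$, $P_n(x)$ divides $P_{n+1}(x)$ in $\mathbb Z[x]$.*

**Previous work.** Dehornoy [1] conjectured the theorem. He also reduced $M_n$ to smaller matrices, indexed by subsets or by partitions. Gebhardt [3] reduced the enumeration of normal sequences to counting bipartite graphs with given degrees, that is, 0–1 matrices with given row and column sums.

Hivert, Novelli and Thibon [4] proved the theorem, and theirs is the only proof I know of. They view the $M_n$ as an endomorphism $\Phi$ of the algebra $\mathbf{FQSym}$ and define a signed deletion operator $\partial$. A four-case analysis of shifted shuffles shows that $\partial$ is a derivation. They then use a product formula for noncommutative symmetric functions to compute $\partial\Phi$, compare the result with $\Phi\partial$, and conclude from the surjectivity of $\partial$. The computation of $\Phi\partial$ and the surjectivity are left to the reader in the arXiv text. Foissy and Fromentin [2] extended this Hopf-algebraic method to type $B$.

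**What is new.** The contribution is the proof in Section 2. In suitable coordinates, the relation between $M_n$ and $M_{n+1}$ becomes the counting identity (2), which has no signs and a direct bijective proof. No algebra structure, shuffle product, Leibniz rule or symmetric function is needed, and the rank condition takes two lines. The proof uses no result of [1–4].

The idea of passing to a smaller matrix comes from [1], and the idea of looking for an intertwining map comes from [4]. The inclusion–exclusion and the bijection in Step 1 are classical, and are proved here.

The theorem's proof is entirely in Section 2. An independent appendix also proves the operator identity $\partial\Phi=\Phi\partial$ of [4] directly.

## 2. The proof

A *composition* of $n$ is a sequence $\alpha$ of positive integers with sum $n$, and $\ell(\alpha)$ is its number of parts. We write $\alpha\pm e_i$ for the result of changing the $i$th part by $\pm1$, deleting that part if it becomes $0$.

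Let $N(\alpha,\beta)$ be the number of 0–1 matrices with row sums $\alpha$ and column sums $\beta$. It does not depend on the order of the parts. Define a matrix indexed by the $2^{n-1}$ compositions of $n$:
$$C_n(\alpha,\beta)=(-1)^{n-\ell(\beta)}N(\alpha,\beta).$$

### Step 1. From $M_n$ to $C_n$

We show that
$$P_n(x)=x^{\,n!-2^{n-1}}\det(xI-C_n).\tag{1}$$

A set $S\subseteq\{1,\dots,n-1\}$ divides $\{1,\dots,n\}$ into $n-|S|$ intervals, called its *blocks*, where $i$ and $i+1$ share a block exactly when $i\in S$. Listing the block sizes identifies these sets with the compositions of $n$.

We have $M_n(\sigma,\tau)=1$ exactly when $\operatorname{Asc}\sigma\cap\operatorname{Des}\tau^{-1}$ is empty. The sum of $(-1)^{|S|}$ over the subsets $S$ of a finite set is $1$ if that set is empty and $0$ otherwise. Hence $M_n=AB$, where
$$A(\sigma,S)=(-1)^{|S|}[S\subseteq\operatorname{Asc}\sigma],\qquad B(S,\tau)=[S\subseteq\operatorname{Des}\tau^{-1}].$$
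The characteristic polynomials of $AB$ and $BA$ agree up to a power of $x$, so it suffices to show that $BA=C_n$.

Let $S$ and $T$ have block sizes $\alpha$ and $\beta$. Then $(BA)(S,T)$ is $(-1)^{n-\ell(\beta)}$ times the number of $\tau$ such that $\tau$ increases on each block of $T$ and $\tau^{-1}$ decreases on each block of $S$.

Given such a $\tau$, put the pair $(p,\tau(p))$ in cell $(i,j)$ when $\tau(p)$ lies in the $i$th block of $S$ and $p$ lies in the $j$th block of $T$. No cell receives two pairs, since $\tau$ would both increase and decrease on them. So the occupied cells form a 0–1 matrix with row sums $\alpha$ and column sums $\beta$.

Each such matrix comes from exactly one $\tau$. Indeed, the two monotonicity conditions say precisely that the positions $p$ number its 1s column by column, each from top to bottom, and that the values $\tau(p)$ number them row by row, each from right to left. Thus $BA=C_n$, which proves (1).

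### Step 2. The double count

Let $\alpha$ be a composition of $n+1$, and let $\beta$ be a composition of $n$ with $\ell$ parts. Write $(\beta,1)$ for $\beta$ with a part $1$ appended. Then
$$(\ell+1)\,N(\alpha,(\beta,1))=\sum_i\alpha_i\,N(\alpha-e_i,\beta)+\sum_{j=1}^{\ell}(\beta_j+1)\,N(\alpha,\beta+e_j).\tag{2}$$

To see this, take a matrix counted by $N(\alpha,(\beta,1))$. Its last column contains a single 1. Mark any of the $\ell+1$ cells in the row of that 1. The left side of (2) counts these marked matrices.

* **The marked cell holds a 1, in row $i$.** There are $\alpha_i$ choices for the mark. Deleting the last column, and row $i$ if it becomes zero, leaves an arbitrary matrix counted by $N(\alpha-e_i,\beta)$.
* **The marked cell holds a 0, in column $j$.** Slide the 1 from the last column into the marked cell, and delete the last column. This leaves an arbitrary matrix counted by $N(\alpha,\beta+e_j)$, with any one of the $\beta_j+1$ ones in column $j$ marked. Sliding the marked 1 back undoes the operation.

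This proves (2).

### Step 3. Conclusion

Let $V_n$ be the space of rational-valued functions on compositions of $n$, viewed as column vectors. Define $D:V_n\to V_{n+1}$ by
$$(Df)(\alpha)=\sum_i\alpha_i\,f(\alpha-e_i).$$

*The map $D$ is injective.* If $f\ne0$, choose $\beta$ with $f(\beta)\neq0$ and $\beta_1$ as large as possible. Then $(Df)(\beta+e_1)=(\beta_1+1)f(\beta)\ne0$, because all other terms evaluate $f$ at compositions with first part $\beta_1+1$.

*We have $C_{n+1}D=DC_n$.* Take $\alpha,\beta,\ell$ as in Step 2. The entry $(C_{n+1}D)(\alpha,\beta)$ is the sum of $\gamma_j\,C_{n+1}(\alpha,\gamma)$ over the pairs $(\gamma,j)$ with $\gamma-e_j=\beta$. Such a pair arises either by increasing a part of $\beta$ by one, or by inserting a new part $1$ in one of $\ell+1$ places. Therefore, by (2),
$$\begin{aligned}
(C_{n+1}D)(\alpha,\beta)&=(-1)^{n-\ell}\Big((\ell+1)N(\alpha,(\beta,1))-\sum_{j=1}^{\ell}(\beta_j+1)N(\alpha,\beta+e_j)\Big)\\
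&=(-1)^{n-\ell}\sum_i\alpha_iN(\alpha-e_i,\beta)\;=\;(DC_n)(\alpha,\beta).
\end{aligned}$$

So the image of $D$ is invariant under $C_{n+1}$, and the restriction of $C_{n+1}$ to it is similar to $C_n$. Hence $\det(xI-C_n)$ divides $\det(xI-C_{n+1})$.

The exponent in (1) is nondecreasing, since $(n+1)!-2^n\ge2(n!-2^{n-1})\ge0$. Thus $P_n$ divides $P_{n+1}$ in $\mathbb Q[x]$. Both polynomials are monic with integer coefficients, so the quotient lies in $\mathbb Z[x]$. ∎

## 3. An example

Order the compositions as $2,\,11$ and $3,\,21,\,12,\,111$. Then
$$C_2=\begin{pmatrix}0&1\\-1&2\end{pmatrix},\qquad
C_3=\begin{pmatrix}0&0&0&1\\0&-1&-1&3\\0&-1&-1&3\\1&-3&-3&6\end{pmatrix},\qquad
D=\begin{pmatrix}3&0\\1&2\\1&2\\0&3\end{pmatrix}.$$
Both $C_3D$ and $DC_2$ have rows $(0,3),(-2,5),(-2,5),(-3,6)$. Formula (1) gives $P_2=(x-1)^2$ and $P_3=x^3(x-1)^2(x-2)$.

## Appendix. The operator identity of Hivert, Novelli and Thibon

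This appendix is not needed for the theorem. It shows that the identity $\partial\Phi=\Phi\partial$ of [4] reduces to a telescoping sum.

For $\sigma\in\mathfrak S_{n+1}$, set $\sigma(0)=\infty$ and $\sigma(n+2)=0$. The set $\operatorname{Asc}\sigma$ remains a subset of $\{1,\dots,n\}$. For $1\le p\le n+1$, let $\sigma\backslash p\in\mathfrak S_n$ be obtained by deleting the $p$th letter and renumbering the other letters in the same relative order. Put
$$\varepsilon_p(\sigma)=[\sigma(p+1)>\sigma(p)]-[\sigma(p-1)>\sigma(p)],\qquad
\Delta(\sigma,\rho)=\sum_{p:\ \sigma\backslash p=\rho}\varepsilon_p(\sigma).$$
On the basis $(\mathbf F_\sigma)$ of $\mathbf{FQSym}$, the operators of [4] are
$$\partial\mathbf F_\sigma=\sum_\rho\Delta(\sigma,\rho)\mathbf F_\rho,\qquad \Phi\mathbf F_\sigma=\sum_\tau M_{n+1}(\sigma,\tau)\mathbf F_\tau.$$
Up to sign and transposition, our $D$ is the matrix of $\partial$ on products of the elements $\mathbf F_{k\cdots21}$, although we never use this fact. The following proposition says that $\partial$ commutes with $\Phi$ and is surjective.

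**Proposition** ([4]). *We have $M_{n+1}\Delta=\Delta M_n$, and the columns of $\Delta$ are linearly independent over $\mathbb Q$.*

*Proof.* Fix $\sigma\in\mathfrak S_{n+1}$, $\rho\in\mathfrak S_n$ and $v\in\{1,\dots,n+1\}$. Let $w_1\cdots w_n$ be $\rho$ with every letter $\ge v$ increased by one, and set $w_0=\infty$ and $w_{n+1}=0$. Let $\tau_p\in\mathfrak S_{n+1}$ be obtained by inserting $v$ between $w_{p-1}$ and $w_p$. We claim that
$$\sum_{p=1}^{n+1}M_{n+1}(\sigma,\tau_p)\,\varepsilon_p(\tau_p)=\varepsilon_v(\sigma)\,M_n(\sigma\backslash v,\rho).\tag{3}$$
Summing (3) over $v$ gives the $(\sigma,\rho)$ entry of the required identity.

The equality $M_{n+1}(\sigma,\tau_p)=1$ means that $i$ precedes $i+1$ in $\tau_p$ for each $i\in\operatorname{Asc}\sigma$. The conditions with $i\notin\{v-1,v\}$ do not depend on $p$, and they are also required for $M_n(\sigma\backslash v,\rho)=1$. If one of them fails, both sides of (3) vanish, so assume they all hold.

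Define $a$ by $w_a=v-1$ if $v-1\in\operatorname{Asc}\sigma$, and let $a=0$ otherwise. Define $b$ by $w_b=v+1$ if $v\in\operatorname{Asc}\sigma$, and let $b=n+1$ otherwise. The remaining conditions say that $a<p\le b$. Since $\varepsilon_p(\tau_p)=[w_p>v]-[w_{p-1}>v]$, the left side of (3) telescopes to
$$[a<b]\,\big([w_b>v]-[w_a>v]\big)=[a<b]\,\varepsilon_v(\sigma).$$
This proves (3) when $\varepsilon_v(\sigma)=0$. If $\varepsilon_v(\sigma)=1$, then $v-1$ is an ascent of $\sigma\backslash v$, and the one remaining condition for $M_n(\sigma\backslash v,\rho)=1$ is $a<b$. If $\varepsilon_v(\sigma)=-1$, no condition remains, and $a=0<n+1=b$. So (3) holds in all cases.

For independence, let $r(\rho)$ be the largest $r\ge0$ such that $\rho$ begins with $n,n-1,\dots,n-r+1$. Given a nonzero function $f$ on $\mathfrak S_n$, choose $\rho$ in its support with $r=r(\rho)$ maximal. Let $\sigma$ be $\rho$ with the letter $n+1$ prepended. For $p\le r+1$ we have $\sigma\backslash p=\rho$ and $\varepsilon_p(\sigma)=-1$. For $p>r+1$ we have $r(\sigma\backslash p)>r$. Hence $(\Delta f)(\sigma)=-(r+1)f(\rho)\ne0$. ∎
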